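\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\re}{Re}
\def\Mb{\overline{\mathcal M}}
\def\M{{\mathcal M}}
\def\HH{{\mathbb H}}
\def\Q{{\mathbb Q}}
\def\ee{{\mathsf e}}

\begin{document}
\title[Stable curves with unordered marked points]
{Betti numbers of moduli spaces of stable curves of positive genus
with unordered marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{g,n}=\Mb_{g,n}/S_n$ be the moduli space of stable curves of a fixed genus $g\geq1$ with $n$ unordered marked points. We prove that its even Betti numbers are strictly log-concave in all degrees once $n$ is large enough. We show that both the even and the odd Betti numbers satisfy Gaussian local limit theorems, with a variance whose growth rate does not depend on $g$. The odd cohomology makes up a fraction of exact order $n^{-1/2}$ of the total. These results establish in every positive genus the analogue of the normality conjecture of Choi and Kiem and, for large $n$, the analogue of the log-concavity conjecture of Choi, Kiem, and Lee.
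\end{abstract}

\maketitle

\section*{Introduction}
The cohomology of the moduli space $\Mb_{0,n}$ of stable rational curves is governed by a sum over trees, as shown by Getzler \cite{Get95} and Manin \cite{Man95}. Aluffi, Chen, and Marcolli \cite{ACM24} proved that its Betti numbers are log-concave in any fixed degree for large $n$. Choi and Kiem \cite{CK26a} proved that they are asymptotically normally distributed. Recently they extended this to $\Mb_{g,n}$ for fixed $g$ and obtained log-concavity near the middle degree \cite{CK26c}.

Less is known about the $S_n$-invariant part of the cohomology. Choi, Kiem, and Lee \cite{CKL24} conjectured that the even Betti numbers of $\Mb_{0,n}/S_n$ are log-concave, and proved this in any fixed degree for large $n$. Choi and Kiem conjectured that these numbers are asymptotically normal, with a linearly growing variance whose rate is shared by several related spaces \cite[Conjecture 5.2]{CK26a}, \cite[Conjecture 3.9]{CK26b}.

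We study both questions in positive genus, where to our knowledge neither has been answered. The results for $\Mb_{g,n}$ do not carry over, because the invariant part grows exponentially rather than factorially, and every power sum symmetric function enters its generating series. In contrast to genus zero, there is also odd cohomology, and the generating series involves local systems on moduli spaces of smooth curves whose cohomology is unknown in general.

\medskip

Fix $g\geq1$. The projective variety $X_{g,n}=\Mb_{g,n}/S_n$ has dimension $d=3g-3+n$ and only quotient singularities. Hence its rational cohomology is pure, and its Betti numbers $b_j=b_j(X_{g,n})$ satisfy $b_j=b_{2d-j}$. We put $t=y^2$ and
\begin{align*}
p_n(y)=\sum_j b_j(X_{g,n})(-y)^j,\qquad F=\sum_n p_n(y)x^n .
\end{align*}
For a series $f(x,y)$, we write $f_k=f(x^k,y^k)$ and
\begin{align*}
\Exp(f)=\exp\Big(\sum_{k\geq1}\frac{f_k}{k}\Big)=\sum_{k\geq0}h_k[f].
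\end{align*}
Here $h_k[f]$, and later $e_k[f]$ and $s_\lambda[f]$, denote the complete, elementary, and Schur symmetric functions evaluated at the power sums $f_1,f_2,\ldots$. All growth rates will be determined by the unique series $Q(x,t)$ without constant term in $x$ such that
\begin{align}\label{Q}
Q=x+\sum_{k\geq3}(t+\ldots+t^{k-2})\,h_k[Q].
\end{align}
Its coefficients are nonnegative integers. For $0<\tau\leq1$, let $\rho(\tau)$ be the radius of convergence of $Q(x,\tau)$. We will see that $\rho$ is analytic, and we set
\begin{align*}
\mu(\tau)=-\tau\rho'(\tau)/\rho(\tau),\qquad \nu(\tau)=\tau\mu'(\tau).
\end{align*}

The paper has four sections.

In Section \ref{section1}, we express $F$ through $Q$ as a finite sum over stable graphs. This is a form of the graph sums of Getzler and Kapranov \cite{GK98}. Rational tails are separated in a similar way in \cite{KSY24,CK26c}.

In Section \ref{section2}, we study the singularity of $Q$ by the method of P\'olya and Otter for unlabelled trees \cite{Ott48,Drm09}. The main point is to make all estimates uniform as $\tau\to0$. In this limit the singularity approaches the unit circle.

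In Section \ref{section3}, we prove that for $t$ near the positive real axis and $|t|\leq1$, the polynomial $p_n(y)$ is approximated by
\begin{align*}
\rho(t)^{-n}(nt)^{g-5/2}\sum_{\ell=0}^g c_\ell(y)\big(t\sqrt{nt}\,\big)^\ell
\end{align*}
as soon as $n|t|$ is large. The $\ell$-th summand comes from graphs with first Betti number $\ell$. Curves of compact type dominate in degrees well below $n^{2/3}$, and trivalent graphs dominate from well above $n^{2/3}$ up to the middle degree.

In Section \ref{section4}, we deduce the main results. For $n\geq n_0(g)$ one has
\begin{align*}
b_{2k}^2>b_{2k-2}\,b_{2k+2}\qquad(0<k<d).
\end{align*}
Moreover, there are constants $C_g,C_g'>0$ such that
\begin{align*}
\sum_{j\text{ even}}b_j\sim C_g\,n^{(3g-5)/2}\rho(1)^{-n},\qquad
\sum_{j\text{ odd}}b_j\sim C'_g\,n^{(3g-6)/2}\rho(1)^{-n}.
\end{align*}
Each of the two parts satisfies a local limit theorem in $j$ with mean $d$ and variance asymptotic to $4\nu(1)n$. We do not compute $n_0(g)$, so log-concavity for small $n$ is not decided here.

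\section{The generating series as a sum over graphs}\label{section1}
For a complex variety or Deligne--Mumford stack $Z$, put
\begin{align*}
\ee(Z)=\sum_{i,j}(-1)^i\dim {\rm gr}^W_jH^i_c(Z,\Q)\,y^{-j}.
\end{align*}
In particular $\ee({\mathbb A}^1)=t^{-1}$. Purity and Poincar\'e duality give
\begin{align*}
F=t^{3g-3}\sum_n\ee(X_{g,n})(tx)^n.
\end{align*}
By the \emph{count} of a family of marked objects we mean its $\ee$-invariant, with a factor $tx$ for each marked point. We use the same notation with coefficients in a local system. Replacing dimensions by traces defines the trace of an automorphism of finite order.

A \emph{tail} is either a marked point or a stable rational curve with one root and at least two unordered marked points. Let $R$ be the count of tails, and write $1+R=\Exp(f)$. We use the following theorem of Getzler \cite{Get99}. Let $U$ be a family of quasi-projective varieties, and let $[U]$ be the class of its fibrewise compactly supported cohomology in the Grothendieck ring of the base. Then the family of finite subsets of the fibres, with a tail attached at each point, has class
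\begin{align}\label{conf}
\Exp([U]f).
\end{align}
This identity comes from a functorial resolution. It therefore also holds equivariantly for a finite group acting on the family.

\begin{lem}[cf. \cite{Get95,CKL24}]\label{tails}
One has $1+R=\Exp(tQ)$.
\end{lem}

\begin{proof}
Write $f=t\tilde Q$. A tail other than a marked point consists of at least two points of ${\mathbb A}^1$ with tails attached, modulo the affine group. This group acts with finite stabilizers. By \eqref{conf},
\begin{align*}
t^{-1}(t^{-1}-1)(R-tx)=\Exp(\tilde Q)-1-t^{-1}R .
\end{align*}
Equivalently, $\Exp(t\tilde Q)-t^2\Exp(\tilde Q)=1-t^2+t(1-t)x$. Since $h_k[t\tilde Q]=t^kh_k[\tilde Q]$, this is Equation \eqref{Q} for $\tilde Q$.
\end{proof}

We define $S=Q-x$ and
\begin{align}\label{D}
D=1-\sum_{k\geq2}(t+\ldots+t^{k-1})h_k[Q]=\frac{\Exp(tQ)-t\Exp(Q)}{1-t}.
\end{align}
A \emph{link} is a nonempty finite subset of ${\mathbb G}_m$ with tails attached, modulo ${\mathbb G}_m$. The inversion of ${\mathbb G}_m$ acts on links. It acts by $-1$ on $H^1_c({\mathbb G}_m)$ and trivially on $H^2_c({\mathbb G}_m)$. By \eqref{conf}, the count of links and the trace of the inversion are
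\begin{align*}
B^+=t\,\frac{\Exp((1-t)Q)-1}{1-t},\qquad
B^-=t\,\frac{\Exp\big((1+t)Q-(tQ)_2\big)-1}{1+t}.
\end{align*}
For possibly empty chains of links, the count and the trace of the reversal are therefore
\begin{align*}
K^+=\frac1{1-B^+}=\frac{\Exp(tQ)}{D},\qquad K^-=(1+B^-)K^+_2 .
\end{align*}

Let $\HH$ be the local system on $\M_{a,m}$ given by the first cohomology of the compact curve. For a partition $\lambda$ with at most $2a$ rows, let ${\mathbb S}_\lambda$ be the Schur functor. For $\pi\in S_m$, put
\begin{align*}
\omega_\lambda(y)=t^{3a-3+m+|\lambda|}\cdot
\big(\text{trace of $\pi$ on }\ee(\M_{a,m},{\mathbb S}_\lambda\HH)\big).
\end{align*}
The weights of $H^*_c(\M_{a,m},{\mathbb S}_\lambda\HH)$ lie between $0$ and $|\lambda|+2(3a-3+m)$. The dimension of this space is at most a constant times the rank of ${\mathbb S}_\lambda\HH$, because $\M_{a,m}$ has a finite cover homotopy equivalent to a finite complex. Hence $\omega_\lambda$ is a polynomial divisible by $y^{|\lambda|}$, and
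\begin{align}\label{omega}
\omega_\emptyset(0)=1,\qquad
|\omega_\lambda(y)|\leq C(1+|\lambda|)^C\max(|y|,|t|)^{|\lambda|}
\end{align}
for bounded $y$. We set
\begin{align*}
W_{a,m,\pi}&=\sum_\lambda(-1)^{|\lambda|}\omega_\lambda\,s_{\lambda'}[Q],\\
V_{a,m,\pi}&=t\Exp((1+t)Q)\,W_{a,m,\pi}\prod_l\Exp(-(tQ)_l),
\end{align*}
where $l$ runs over the lengths of the cycles of $\pi$.

\begin{prop}\label{graphs}
Let $g\geq2$. Then
\begin{align*}
F=\sum_G\frac{t^{\ell(G)-1}}{|\Aut G|}\sum_{\gamma\in\Aut G}\;
\prod_{\text{vertex cycles}}(V_{a,m,\pi})_k\prod_{\text{edge cycles}}K^\pm_k .
\end{align*}
Here $G$ runs over the stable graphs of genus $g$ without legs, $\ell(G)$ is the first Betti number, and $k$ is the length of a cycle of $\gamma$. In a vertex cycle, $a$ and $m$ are the genus and valence of a vertex, and $\pi$ is the permutation of its half-edges by $\gamma^k$. In an edge cycle, the sign records whether $\gamma^k$ preserves the orientation of the edges.
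\end{prop}

\begin{proof}
Forget all marked points and stabilize. The original curve is recovered from the stable curve by attaching tails at finitely many smooth points and inserting a chain of links at each node. Thus the stratum with stable graph $G$ is the quotient by $\Aut G$ of a product over the vertices and edges of $G$. Its count is the average of the traces of the elements $\gamma$. A cycle of $k$ factors contributes $f_k$, where $f$ is the trace of $\gamma^k$ on one factor.

The punctured curve at a vertex has class $1-\HH+\Q(-1)-P$, where $P$ is the permutation representation on the half-edges. We apply \eqref{conf} and the Cauchy identity
\begin{align*}
\Exp(-t\HH Q)=\sum_\lambda(-t)^{|\lambda|}\,{\mathbb S}_\lambda\HH\cdot s_{\lambda'}[Q].
\end{align*}
This shows that the trace at the vertex is $t^{-(3a-2+m)}V_{a,m,\pi}$. Finally, the sum of $3a-2+m$ over all vertices equals $3g-3-(\ell(G)-1)$.
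\end{proof}

For $g=1$, let $\langle\cdot\rangle$ be the linear map on symmetric power series in $\alpha,\beta$ that sends $s_\lambda(\alpha,\beta)$ to the polynomial $\omega_\lambda$ of $\M_{1,1}$.

\begin{prop}[cf. \cite{Get98,Get99}]\label{genus1}
Let $g=1$, and let $\varphi$ be Euler's function. Then
\begin{align*}
F=F^{\rm sm}-\frac12\sum_{k\geq1}\frac{\varphi(k)}k\log(1-B^+_k)
+\frac{2B^-+(B^-)^2+B^+_2}{4(1-B_2^+)},
\end{align*}
where
\begin{align*}
F^{\rm sm}=\left\langle
\frac{\exp\big(\sum_k(1-\alpha^k)(1-\beta^k)Q_k/k\big)-1}{(1-\alpha)(1-\beta)}\right\rangle .
\end{align*}
\end{prop}

\begin{proof}
If the minimal subcurve of genus one is smooth, the curve is a nonempty configuration of tails on an elliptic curve $E$, modulo translations. Over $\M_{1,1}$ these have class $(\Exp([E]tQ)-1)/[E]$, where the division takes place in the representation ring of ${\rm GL}_2$. Writing $t\HH=\alpha+\beta$, we have $t[E]=(1-\alpha)(1-\beta)$. This gives $F^{\rm sm}$.

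Otherwise the curve is a cycle of $l\geq1$ links, modulo the dihedral group of order $2l$. The rotations give the second term and the reflections give the third.
\end{proof}

For $g\geq2$, we denote by $F^{\rm sm}$ the term of the graph without edges.

\section{Uniform estimates for the series of rational tails}\label{section2}
Throughout, $0<\tau\leq1$ and $\rho=\rho(\tau)$. The positive constants $c,C$ and all implied constants may depend on $g$, but never on $\tau$ or $n$.

\begin{lem}\label{first}
One has $c\leq\rho\leq1-c\tau$, $S(\rho,\tau)\leq2$, and $D(\rho,\tau)\geq0$.
\end{lem}

\begin{proof}
Coefficientwise, $h_k[Q]\leq Q^k$. So $Q(x,\tau)$ is majorized by the analytic solution of $w=x+\sum_{k\geq3}kw^k$, and $\rho\geq c$.

For $0<x<\rho$, differentiating \eqref{Q} gives $Q_x\geq1+(1-D)Q_x$, so $D>0$. In particular $\tau\sum_{k\geq2}h_k[Q]\leq1$. Since $h_k[Q]\geq x^k$, we get $\tau x^2\leq1-x$. If $\tau\leq1/2$, then $S\leq2\tau\sum_{k\geq3}h_k[Q]\leq2$. If $\tau\geq1/2$, then $Q^2\leq2h_2[Q]\leq4$. Now let $x\to\rho$.
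\end{proof}

Thus $Q$ is continuous on the closed bidisc $|x|\leq\rho$, $|t|\leq\tau$, and $|Q|\leq3$ there. Also $\sup_\tau\tau\rho^{1/2}<1$. We fix a small $\varepsilon>0$ and put
\begin{align*}
\Omega=\{|x|<\rho^{3/4},\ |t|<(1+\varepsilon)\tau\},\qquad
q=(1+\varepsilon)^2\tau\rho^{1/2},\qquad \Lambda=\frac{\tau}{|1-x|}.
\end{align*}
Then $q\leq\min(1-c,C\tau)$. Both $\rho^{3/4}-\rho$ and $1-\rho^{3/4}$ are at least $c\tau$, so $\tau/2\leq\Lambda\leq C$ on $\Omega$.

The series $S$, $tQ$, and $1-D$ are nonnegative combinations of monomials $m=x^it^j$ with $1\leq j\leq i$. On $\Omega$ such a monomial satisfies $|m|\leq q$ and $|m|^2\leq q\rho^i\tau^j$. Hence
\begin{align}\label{adams}
|S_k|+|(tQ)_k|+|1-D_k|\leq Cq^{k-1},\qquad |1-D_k|\leq q\qquad(k\geq2).
\end{align}
For $\tau\geq1/4$, the variable $x$ stays away from the unit circle. Taking $\varepsilon$ small enough, we then have
\begin{align}\label{large}
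\sum_{k\geq2}(1+\varepsilon)^{5k}|Q_k|\leq C\qquad(\tau\geq1/4).
\end{align}

From now on we regard each expression in $Q_1,Q_2,\ldots$ as a function of $(x,y,w)$, where the independent variable $w$ replaces $Q_1$. We call such a function \emph{controlled} if it is holomorphic for $(x,t)\in\Omega$ and $|w|<5$, and is bounded there independently of $\tau$. Let $\Phi(x,t,w)$ be the right side of \eqref{Q}. It has nonnegative coefficients, and $D=1-\Phi_w$.

\begin{lem}\label{control}
\begin{enumerate}
\item The functions $\Phi$, $D$, $\Exp(\pm tQ)$, $B^-_k$, $K^-_k$, and $(W_{a,m,\pi})_k$ are controlled for each $k\geq1$. So is $K^+_k$ for $k\geq2$.
\item One has $W_{a,m,\pi}=1+O(|y|)$ and $V_{a,m,\pi}=O(\Lambda)$. For $k\geq2$ one has $(V_{a,m,\pi})_k=O(\tau)$.
\item The function $tF^{\rm sm}$ is controlled. If $\tau\leq1/4$ and $w=\Phi(x,t,w)$, then
\begin{align*}
F^{\rm sm}=\frac{A(x,y)}{1-x}+O(\Lambda^2/\tau),
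\end{align*}
where $A$ is holomorphic and uniformly bounded for $|x|<3/2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{adams}, for $k\geq2$ we have
\begin{align}\label{exp}
\Exp(Q)=\frac{e^{w-x+O(\tau)}}{1-x},\qquad \Exp(tQ)=e^{O(\tau)},\qquad
\Exp(Q_k)=\frac{e^{O(\tau)}}{1-x^k}.
\end{align}
Thus $t\Exp(Q)=O(\Lambda)$, and $t^k\Exp(Q_k)=O(\tau)$ for $k\geq2$.

Let $\tau\leq1/4$. Cauchy's estimate for $\sum h_kz^k$ gives $|h_k[Q]|\leq C(4/3)^k$, so
\begin{align}\label{phi}
(1-t)(\Phi-x)=t\Big(\Exp(Q)-\sum_{k\leq2}h_k[Q]\Big)-\sum_{k\geq3}t^{k-1}h_k[Q]=O(\Lambda).
\end{align}
The bounds for $D$ and $B^-_k$ follow from \eqref{exp}.

Let $\tau\geq1/4$. Then \eqref{large} gives $|h_k[Q]|\leq C(1+\varepsilon)^{-5k}$, which bounds $\Phi$ and $D$. Moreover, $B^-=t(e^{(1+t)Z}-1)/(1+t)$ with
\begin{align*}
Z=\sum_j\big(1-t+\ldots+(-t)^{j-1}\big)Q_j/j,
\end{align*}
and each $Z_k$ is bounded by \eqref{large}. In both ranges of $\tau$, the claims on $K_k^\pm$ now follow from \eqref{adams}.

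Next, write $S$ as a sum of monomials $m$, with repetitions. Since $\sum|m|^2=O(\tau)$, on every fixed disc in $z$ we have
\begin{align}\label{elem}
\sum_ie_i[Q]z^i&=(1+xz)e^{(w-x)z}\prod_m(1+mz)e^{-mz}\\
&=(1+xz)e^{(w-x)z}\big(1+O(\tau)\big).\notag
\end{align}
So $e_i[Q]$ decays faster than any geometric sequence, uniformly in $\tau$. The same holds for $s_{\lambda'}[Q]=\det(e_{\lambda_i-i+j}[Q])$, a determinant of size $2a$, and with $Q_k$ in place of $Q$. Together with \eqref{omega} and \eqref{exp}, this proves (1) and (2).

For $g\geq2$, the function $tF^{\rm sm}$ is a vertex factor, hence controlled. For $g=1$, the estimate \eqref{omega} shows that $\langle\cdot\rangle$ is bounded for the supremum norm on a bidisc in $(\alpha,\beta)$. We can take radius $3/4$ if $\tau\leq1/4$, and radius $(1+\varepsilon)^2$ otherwise. In the first case the exponential in Proposition \ref{genus1} equals
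\begin{align}\label{ell}
\frac{(1-\alpha x)(1-\beta x)}{(1-x)(1-\alpha\beta x)}\,
e^{(1-\alpha)(1-\beta)(w-x)+O(\tau)} .
\end{align}
In the second case its exponent is $(1-\alpha)(1-\beta)$ times a function that is bounded by \eqref{large}. So $tF^{\rm sm}$ is controlled.

Finally, let $\tau\leq1/4$. Define $A$ as the value of $(1-x)F^{\rm sm}$ when every $Q_k$ is replaced by $x^k$. For $g\geq2$ it equals $(1-tx)^{-1}\sum_{i\leq2g}(-x)^i\omega_{(1^i)}$, and for $g=1$ it is read off from \eqref{ell}. In both cases it is bounded for $|x|<3/2$. By \eqref{exp}, \eqref{elem}, and \eqref{ell},
\begin{align*}
(1-x)F^{\rm sm}-A=O(|w-x|+\tau).
\end{align*}
This is $O(\Lambda)$ by \eqref{phi}.
\end{proof}

\begin{prop}\label{local}
One has $D(\rho,\tau)=0$ and $1-\rho\asymp\tau$. There is $\delta>0$, independent of $\tau$, with the following properties.
\begin{enumerate}
\item The function $\rho$ extends holomorphically to $t=\tau e^s$, $|s|<\delta$, and $\rho(t)=\rho(\tau)+O(\tau|s|)$.
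\item Put $\eta=\big((1-x/\rho(t))/t\big)^{1/2}$. For $|s|,|\eta|<\delta$, the series $Q$ has a continuation with
\begin{align*}
Q=w(t)-\eta A_1(\eta,t),\qquad D=\eta A_2(\eta,t),\qquad |Q|<4 .
\end{align*}
The functions $w(t)$, $A_1^{\pm1}$, $A_2^{\pm1}$ are holomorphic and uniformly bounded. They are positive at $\eta=0$, $t=\tau$.
\item One has $\mu(\tau)\asymp\tau$ and $\nu(\tau)\asymp\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
If $D(\rho,\tau)\neq0$, the implicit function theorem would continue $Q(x,\tau)$ past $x=\rho$. This contradicts Pringsheim's theorem. For $\tau\leq1/4$, Equation \eqref{D} now gives $\tau\Exp(Q)\geq1$ at $x=\rho$. By \eqref{exp}, we obtain $1-\rho\leq C\tau$.

The coefficient of $t$ in $\Phi$ contains $\frac{w^l}{l!}\cdot\frac{e^{-x}}{1-x}$ for every $l\geq3$. Therefore
\begin{align}\label{minor}
\Phi\geq\frac t{72}\,(w^3+w^4)\sum_{i\geq2}x^i\quad\text{coefficientwise}.
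\end{align}
Put $w_0=Q(\rho,\tau)\in[c,3]$. The function
\begin{align*}
\Theta(z,s,w)=\Phi(\rho+\tau z,\tau e^s,w)-w
\end{align*}
is uniformly bounded on a polydisc of fixed size around $(0,0,w_0)$. At the centre $\Theta=\Theta_w=0$, while $\Theta_z\geq c$ and $\Theta_{ww}\geq c$ by \eqref{minor}.

We solve $\Theta_w=0$ for $w=w^*(z,s)$, and then $\Theta(z,s,w^*)=0$ for $z=z(s)$. On a smaller polydisc of fixed size this gives
\begin{align*}
\Theta=(z-z(s))U_1+(w-w^*)^2U_2,
\end{align*}
where $U_1^{\pm1}$ and $U_2^{\pm1}$ are uniformly bounded and positive at the centre. Solving $\Theta=0$ yields (2) with $\rho(t)=\rho+\tau z(s)$. The series $Q$ is the branch on which $D>0$ for real $x<\rho$ and $t=\tau$.

For real $t\leq\tau$ close to $\tau$, the point $\rho(t)$ is the first positive singularity of $Q(\cdot,t)$. So it is the radius of convergence. As $\delta$ is uniform, the local functions $\rho(t)$ continue one another. This proves (1). The upper bounds in (3) follow from Cauchy's estimates.

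Write $\Phi=\sum a_{ijl}x^it^jw^l$. The numbers $a_{ijl}\rho^i\tau^jw_0^{l-1}$ form a probability distribution on the triples $(i,j,l)$. It satisfies ${\mathbb E}(l)=1$, ${\mathbb E}(i)\leq C/\tau$, and, by \eqref{minor}, ${\mathbb E}(j)\geq c$. We differentiate the identity $\Phi(\rho(t),t,w(t))/w(t)=1$ twice with respect to $s$. With $\xi=\tau w'(\tau)/w_0$, we get
\begin{align*}
\mu\,{\mathbb E}(i)={\mathbb E}(j),\qquad
\nu\,{\mathbb E}(i)={\mathbb E}\big((j-\mu i+(l-1)\xi)^2\big).
\end{align*}
Thus $\mu\geq c\tau$. In the last expectation we keep only the terms in \eqref{minor}. Since $u^2\leq13\big((u+2\xi)^2+(u+3\xi)^2\big)$ for real $u$, the expectation is at least
\begin{align*}
c\sum_{i\geq2}(1-\rho)\rho^{i-2}(1-\mu i)^2 .
\end{align*}
The geometric distribution in this sum has variance $\rho/(1-\rho)^2$ and second moment $O((1-\rho)^{-2})$. For every real $\mu$, the sum is at least the quotient of these two numbers. Hence $\nu\geq c\tau$.
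\end{proof}

\begin{lem}\label{away}
For every $\delta'>0$ there is $\kappa>0$, independent of $\tau$, with the following property. Let $t=\tau e^{i\theta}$ with $|\theta|\leq\pi$, and let $|x_0|\leq\rho$ satisfy $|\theta|+|x_0-\rho|/\tau\geq\delta'$. Then $Q(\cdot,t)$ extends holomorphically to $|x-x_0|<\kappa\tau$, with $|Q|<4$ and $\re D\geq\kappa$.
\end{lem}

\begin{proof}
The series $1-D$ has nonnegative coefficients, has value $1$ at $(\rho,\tau)$, and contains $tx^2/(1-x)$. Write $x_0=\rho-(1-\rho)z$, so that $\re z\geq0$. Then
\begin{align*}
\re D(x_0,t)\geq\frac{\tau\rho^2}{1-\rho}
\left(1-\re\frac{e^{i\theta}(x_0/\rho)^2}{1+z}\right).
\end{align*}
The first factor is at least $c$. Since $|1+z|^2\geq1+|z|^2$, the second factor can tend to zero only if $z\to0$ and $\theta\to0$. Hence $\re D(x_0,t)$ is bounded below in terms of $\delta'$. The function $w-\Phi(x_0+\tau\zeta,t,w)$ is uniformly bounded on a bidisc of fixed size around $(0,Q(x_0,t))$. The implicit function theorem therefore applies with uniform constants.
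\end{proof}

\section{Asymptotics of the Poincar\'e polynomials}\label{section3}

\begin{theo}\label{asym}
There are $\delta_1,\tau_0>0$ such that the following holds for $0<\tau\leq1$, $t=y^2=\tau e^{i\theta}$, and all sufficiently large $N=n\tau$. If $|\theta|\leq\delta_1$, then
\begin{align*}
p_n(y)=\rho(t)^{-n}(nt)^{g-5/2}\left(\sum_{\ell=0}^gc_\ell(y)\big(t\sqrt{nt}\,\big)^\ell
+O\Big(\frac{(1+\tau\sqrt N)^g}{\sqrt N}\Big)\right).
\end{align*}
If $\delta_1\leq|\theta|\leq\pi$, then $p_n(y)=O(\rho(\tau)^{-n}e^{-cN})$.

The functions $c_\ell$ are holomorphic and uniformly bounded for $y=\pm\sqrt\tau\,e^{s/2}$, $|s|<\delta$, and they are real for real $y$. One has $c_g(\pm\sqrt\tau)\geq c$ for all $\tau$. If $\tau\leq\tau_0$, then $c_\ell(\pm\sqrt\tau)\geq c$ for all $\ell$.
\end{theo}

\begin{proof}
Let $\fix(\gamma)$ be the number of edges that $\gamma$ fixes together with their orientation. By Lemma \ref{control}, the term of $(G,\gamma)$ in Proposition \ref{graphs} is
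\begin{align}\label{term}
t^{\ell(G)-1}D^{-\fix(\gamma)}\cdot(\text{a controlled function}).
\end{align}
For $g=1$, Proposition \ref{genus1}, Lemma \ref{control}, and \eqref{adams} give
\begin{align}\label{term1}
F=F^{\rm sm}-\tfrac12\log D+(\text{a controlled function}).
\end{align}

\emph{The contour.} Choose $\delta'$ so small that $|x-\rho|\leq4\delta'\tau$ and $|\theta|\leq\delta'$ imply $|\eta|<\delta$. Take $\kappa<\delta'/10$ as in Lemma \ref{away}, and put $r=\rho+\kappa\tau/2$. Then choose $\delta_1<\min(\delta,\delta')$ with $|\rho(t)-\rho|\leq\kappa\tau/4$ for $|\theta|\leq\delta_1$. By Proposition \ref{local},
\begin{align}\label{taylor}
\log\frac{\rho(\tau e^{i\theta})}{\rho(\tau)}=-i\mu\theta+\frac{\nu\theta^2}2+O(\tau|\theta|^3).
\end{align}
After decreasing $\delta_1$, the real part is at least $c\tau\theta^2$ for $|\theta|\leq\delta_1$.

The continuations in Proposition \ref{local} and Lemma \ref{away} agree with $Q$ inside $|x|<\rho$. So for $|\theta|\leq\delta_1$ they continue $F$ to the disc $|x|\leq r$, slit radially outwards from $\rho(t)$. For $|\theta|\geq\delta_1$, we apply Lemma \ref{away} with $\delta_1$ in place of $\delta'$ and define $r$ using the new $\kappa$. In this case no slit is needed.

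\emph{The circle.} In both cases $D^{-1}$ and $\log D$ are bounded on $|x|=r$. We claim that this circle contributes $O(r^{-n})$ to Cauchy's integral for $p_n(y)$. This is clear for $\tau\geq1/4$, so let $\tau\leq1/4$.

By Lemma \ref{control}, a term with at least two vertex cycles is $O(\Lambda^2/\tau)$. A term with $\ell(G)\geq1$, or with a vertex cycle of length at least two, is $O(1)$. The only other term is $F^{\rm sm}$. Using \eqref{term1} for $g=1$, we find in every genus
\begin{align*}
F=\frac{A(x,y)}{1-x}+O\Big(1+\frac{\tau}{|1-x|^2}\Big).
\end{align*}
The Taylor coefficients of the first summand are bounded. The error has bounded integral over the circle, since $1-r\geq c\tau$. This proves the claim, and with it the estimate for $|\theta|\geq\delta_1$. For $|\theta|\leq\delta_1$ we have $r^{-n}\leq|\rho(t)|^{-n}e^{-cN}$, so the circle is absorbed in the error term.

\emph{The slit.} We use the Hankel contour of Flajolet and Odlyzko \cite{FO90}. Put $x=\rho(t)(1+\zeta/n)$, so that $\eta^2=-\zeta/(nt)$. Let $\zeta$ run at distance $1$ around the positive real axis, up to $|\zeta|\asymp N$. For a fixed integer $j$, Hankel's formula gives
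\begin{align}\label{hankel}
\frac1{2\pi i}\int\frac{\eta^{-j}\,dx}{x^{n+1}}
=t\,\rho(t)^{-n}(nt)^{j/2-1}\Big(\frac1{\Gamma(j/2)}+O(N^{-1})\Big).
\end{align}
A function that is $O(|\eta|^{-j})$ contributes $O(\tau|\rho(t)|^{-n}N^{j/2-1})$.

Let $g\geq2$. A stable graph has at most $2g-2$ vertices, hence at most $2g-3+\ell(G)$ edges. Call it \emph{maximal} if equality holds, that is, if every vertex has type $(a,m)=(0,3)$ or $(1,1)$. Maximal graphs exist for each $\ell=0,\ldots,g$. Unless $G$ is maximal and $\gamma$ is the identity, we have $\fix(\gamma)\leq2g-4+\ell(G)$.

We insert the expansions of Proposition \ref{local} into \eqref{term} and apply \eqref{hankel}. This gives the stated formula with
\begin{align*}
c_\ell(y)=\frac{\big(\Exp(tQ)/A_2\big)^{2g-3+\ell}}{\Gamma\big((2g-3+\ell)/2\big)}
\sum_{\substack{G\text{ maximal}\\ \ell(G)=\ell}}\frac1{|\Aut G|}\prod_{\text{vertices}}V_{a,m,{\rm id}},
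\end{align*}
evaluated at $\eta=0$. At $(\rho,\tau)$ we have $\tau\Exp(Q)\geq\tau/(1-\rho)\geq c$. Moreover, $W_{0,3,{\rm id}}=1$ and $W_{1,1,{\rm id}}=1+O(\sqrt\tau)$. For $\ell=g$ only the type $(0,3)$ occurs. This proves the lower bounds.

Let $g=1$. The term $-\frac12\log D$ in \eqref{term1} gives $c_1=1/4$. Differentiating the formula of Proposition \ref{genus1} gives
\begin{align*}
\partial_wF^{\rm sm}=\Exp((1+t)Q)\,W_{1,1,{\rm id}}.
\end{align*}
We expand the controlled function $tF^{\rm sm}$ to first order in $\eta$ and use \eqref{hankel} with $j=-1$. The constant term contributes only $O(r^{-n})$, because it is holomorphic across the slit. We obtain
\begin{align*}
c_0(y)=\frac{A_1}{2\sqrt\pi}\;t\Exp((1+t)Q)\,W_{1,1,{\rm id}}
\end{align*}
at $\eta=0$. The lower bound follows as before.
\end{proof}

Theorem \ref{asym} requires $n\tau$ to be large. Bounded degrees are covered by the next statement, whose genus zero version is due to Choi, Kiem, and Lee \cite{CKL24}.

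\begin{prop}\label{fixed}
For fixed $k\geq0$ and $n\to\infty$, one has
\begin{align*}
b_{2k}(X_{g,n})\sim\binom{g+k}k\frac{(k+1)^{k-2}}{(k!)^2}\,n^k .
\end{align*}
\end{prop}

\begin{proof}
Let ${\mathcal A}$ be the ring of series $\sum_{j\geq0}a_j(x)y^j$, where $a_j\in\Q(x)$ has poles only at roots of unity, of order at most $j/2$ at $x=1$ and at most $j/4$ elsewhere. This ring is $y$-adically complete and is stable under $f\mapsto f_k$. The \emph{symbol}
\begin{align*}
\sum_ja_jy^j\longmapsto\sum_k\big((1-x)^ka_{2k}\big)\big|_{x=1}\,u^k
\end{align*}
is a ring homomorphism ${\mathcal A}\to\Q[[u]]$. It sends $y$ to $0$ and $t/(1-x)$ to $u$. It sends $f_k$ to $0$ if $k\geq2$ and $f$ vanishes at $y=0$.

Iterating the identity in \eqref{phi}, with $\Exp(Q)=\Exp(S)/(1-x)$, shows that $S\in{\mathcal A}$. Its symbol $T$ satisfies $T=ue^T$, so $T$ is the exponential generating series of rooted trees. Hence $V_{a,m,\pi}$ has symbol $T$, and $K^+$ has symbol $(1-T)^{-1}$.

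Propositions \ref{graphs} and \ref{genus1} show that $tF\in{\mathcal A}$. For $g\geq2$, only trees $G$ and automorphisms fixing every vertex contribute to its symbol. Such an automorphism is the identity. So the symbol is
\begin{align*}
\sum_{G\text{ tree}}\frac{T^{\#\text{vertices}}(1-T)^{-\#\text{edges}}}{|\Aut G|}.
\end{align*}
For $g=1$ the symbol is $T$.

In both cases we obtain the exponential generating series of labelled trees whose vertices carry nonnegative integers with sum $g$. Indeed, for $g\geq2$ such a tree arises from a unique stable tree by subdividing edges and attaching rooted trees of genus zero. By Cayley's formula, the coefficient of $u^{k+1}$ is $\binom{g+k}k(k+1)^{k-1}/(k+1)!$.

Thus the coefficient of $t^k$ in $F$ has a pole of order $k+1$ at $x=1$ with this leading coefficient. All its other poles are roots of unity and have smaller order. The claim follows by partial fractions.
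\end{proof}

\section{Applications to log-concavity and limit laws}\label{section4}
Put $P_n(t)=\sum_kb_{2k}t^k=\frac12(p_n(y)+p_n(-y))$, and define
\begin{align*}
\sigma^2=n\nu(\tau)\asymp N,\qquad
\psi(\theta)=e^{-in\mu(\tau)\theta}\,\frac{P_n(\tau e^{i\theta})}{P_n(\tau)}.
\end{align*}

\begin{lem}\label{gauss}
For large $N$ one has $|\psi(\theta)|\leq Ce^{-cN\theta^2}$ on $[-\pi,\pi]$. As $N\to\infty$, one has $\psi(u/\sigma)\to e^{-u^2/2}$, uniformly in $\tau$ and locally uniformly in $u$. Moreover, $\mu(1)=1/2$.
\end{lem}

\begin{proof}
At $y=\pm\sqrt\tau$, the sum over $\ell$ in Theorem \ref{asym} has exact order $(1+\tau\sqrt N)^g$ and is positive. For $\tau\leq\tau_0$ this holds because all $c_\ell\geq c$. For $\tau\geq\tau_0$ the term $\ell=g$ dominates. By Cauchy's estimates, the sum changes by $O(|\theta|(1+\tau\sqrt N)^g)$ when $\tau$ is replaced by $\tau e^{i\theta}$. Hence
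\begin{align*}
\frac{P_n(\tau e^{i\theta})}{P_n(\tau)}
=\Big(\frac{\rho(\tau)}{\rho(\tau e^{i\theta})}\Big)^n\big(1+O(|\theta|+N^{-1/2})\big)
\qquad(|\theta|\leq\delta_1).
\end{align*}
For the other $\theta$, the quotient is $O(e^{-cN})$. The first two claims now follow from \eqref{taylor}.

For $|y|=1$ with $y$ close to $1$, Theorem \ref{asym} gives $p_{n+1}(y)/p_n(y)\to1/\rho(t)$. The duality $p_n(y)=t^dp_n(1/y)$ then implies $\rho(1/t)=t\rho(t)$. Differentiating at $t=1$ gives $\mu(1)=1/2$.
\end{proof}

To prove log-concavity, we choose $\tau$ so that the degree in question becomes the mean. Odlyzko and Richmond \cite{OR85} used this idea for high powers of a polynomial.

\begin{theo}\label{logconcave}
For every $g\geq1$ there is $n_0(g)$ such that
\begin{align*}
b_{2k}(X_{g,n})^2>b_{2k-2}(X_{g,n})\,b_{2k+2}(X_{g,n})
\end{align*}
for all $n\geq n_0(g)$ and all $0<k<3g-3+n$.
\end{theo}

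\begin{proof}
By duality we may assume $k\leq d/2$. If $k\leq n/2$, choose $\tau$ with $n\mu(\tau)=k$. This is possible because $\mu$ is continuous, $\mu(\tau)\asymp\tau$, and $\mu(1)=1/2$. If $k>n/2$, take $\tau=1$. In both cases $N\asymp k$, and $k'=k-n\mu(\tau)$ is bounded. Fourier inversion gives
\begin{align*}
\frac{\tau^{2k}(b_{2k}^2-b_{2k-2}b_{2k+2})}{P_n(\tau)^2}
=\frac1{4\pi^2}\iint\psi(\theta)\psi(\theta')e^{-ik'(\theta+\theta')}
\big(1-\cos(\theta-\theta')\big)\,d\theta\,d\theta',
\end{align*}
where the integral is over $[-\pi,\pi]^2$. Substitute $\theta=u/\sigma$ and $\theta'=u'/\sigma$. By Lemma \ref{gauss} and dominated convergence, $\sigma^4$ times the right side tends to
\begin{align*}
\frac1{4\pi^2}\iint e^{-(u^2+u'^2)/2}\,\frac{(u-u')^2}2\,du\,du'=\frac1{2\pi}
\end{align*}
as $N\to\infty$, uniformly in $\tau$. So there is $k_0$, independent of $n$, such that the inequality holds for $k_0\leq k\leq d/2$.

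For the finitely many $k<k_0$ we use Proposition \ref{fixed}. Denote the coefficient of $n^k$ there by $a_k$. Then
\begin{align*}
\frac{a_k}{a_{k-1}}=\Big(1+\frac1k\Big)^{k+1}\cdot\frac{g+k}{k+1}\cdot\frac k{(k+1)^2}.
\end{align*}
For $k\geq1$ all three factors are nonincreasing, and the first is strictly decreasing. Hence $a_k^2>a_{k-1}a_{k+1}$, and the inequality holds for large $n$.
\end{proof}

\begin{theo}\label{normal}
Let $g\geq1$, $\rho=\rho(1)$, and $\nu=\nu(1)>0$. There are $C_g,C_g'>0$ such that, as $n\to\infty$,
\begin{align*}
\Sigma_0=\sum_{j\text{ even}}b_j\sim C_g\,n^{(3g-5)/2}\rho^{-n},\qquad
\Sigma_1=\sum_{j\text{ odd}}b_j\sim C_g'\,n^{(3g-6)/2}\rho^{-n}.
\end{align*}
For $i\in\{0,1\}$, uniformly in $j\equiv i\pmod2$, one has
\begin{align*}
\frac{b_j(X_{g,n})}{\Sigma_i}=\frac1{\sqrt{2\pi\nu n}}
\left(\exp\Big(-\frac{(j-d)^2}{8\nu n}\Big)+o(1)\right).
\end{align*}
Both distributions have mean $d$ and variance $4\nu n+o(n)$.
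\end{theo}

\begin{proof}
We work with $\tau$ close to $1$. The formula for $\Sigma_0$ is Theorem \ref{asym}, with $C_g=c_g(1)$. The local limit theorem for even $j$ follows from Lemma \ref{gauss} by Fourier inversion.

Now consider the part of $-F$ that is odd in $y$. Its coefficients are the polynomials $\sum_{j\text{ odd}}b_jy^j$. By the Eichler--Shimura isomorphism, the part of odd weight in $H^*_c(\M_{1,1},{\rm Sym}^k\HH)$ lies in degree $1$ and has weight $k+1$. Its dimension is $2s(k+2)$, where $s(k+2)$ is the dimension of the space of cusp forms of weight $k+2$ for ${\rm SL}_2({\mathbb Z})$. Hence the odd part of $-W_{1,1,{\rm id}}$ is
\begin{align*}
W'=2\sum_{\lambda=(\lambda_1,\lambda_2)}s(\lambda_1-\lambda_2+2)\,y^{|\lambda|+1}s_{\lambda'}[Q].
\end{align*}
All $s_{\lambda'}[Q]$ have nonnegative coefficients. Also $s(12)=1$, and $e_{10}[Q]\neq0$ because $Q$ has infinitely many monomials. So $W'>0$ at $x=\rho$, $y=1$.

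Let $g\geq2$. A term \eqref{term} with $\fix(\gamma)\geq3g-4$ belongs to a graph with $3g-3$ or $3g-4$ edges. All vertices of such a graph have type $(0,3)$, except for at most one of type $(0,4)$ or $(1,1)$. The term is even in $y$ unless the type $(1,1)$ occurs. In that case $\gamma$ is the identity and $\fix(\gamma)=3g-4$. Such graphs exist. Each contributes $W'D^{-(3g-4)}$, times a factor that is positive at $x=\rho$, $y=1$. By \eqref{hankel},
\begin{align*}
\sum_{j\text{ odd}}b_jy^j=\rho(t)^{-n}n^{(3g-6)/2}\big(c'(y)+O(n^{-1/2})\big)
\qquad(|\theta|\leq\delta_1),
\end{align*}
where $c'$ is holomorphic and $c'(1)>0$. For $g=1$ the same formula holds, since only $F^{\rm sm}$ has an odd part, and $c_0$ is $W_{1,1,{\rm id}}$ times an even function that is positive at $y=1$. For $|\theta|\geq\delta_1$ the bound of Theorem \ref{asym} applies. So $C_g'=c'(1)$, and the local limit theorem follows from \eqref{taylor} by Fourier inversion, as in the even case.

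By duality, both distributions are symmetric about $d$. We evaluate the two asymptotic formulas at $y=e^{-u/\sqrt n}$ with $u\geq0$. This shows that the expectation of $e^{-u(j-d)/\sqrt n}$ tends to $e^{2\nu u^2}$. By symmetry the same holds for $u\leq0$. Convergence of the moment generating functions gives the statement on the variance.
\end{proof}

\end{document}
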